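\documentclass[11pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uin}{u_{\mathrm{in}}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\ein}{\eps_{\mathrm{in}}}

\title{A Short Construction of Slow Manifolds\\
for Fast Reactions with Small Cross Diffusion}
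\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Desvillettes, Kuehn, Sulzbach, Tang and Tran stated a Fenichel theorem for abstract fast reaction systems with small cross diffusion and applied it to a reversible reaction on an interval. We give short, self-contained proofs of both results. The abstract theorem comes from one estimate for a Green function, used on three time intervals. The convergence for the reversible reaction comes from one pair of energy inequalities in which the reaction rate is an unknown. It needs no smallness of the reaction and no relation between the small parameters. Some clauses of the original statements fail as printed, and we prove them in corrected form: the gap condition lacks two constants, and the rate $O(\eps)$ in $L^\infty(0,T;H^2)$ can fail for $H^2$ data, although it holds for $H^3$ data. Counterexamples are included.
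\end{abstract}

\tableofcontents

\section{Introduction}

Fenichel's theory \cite{Fen} reduces a system with two time scales to a flow on an invariant manifold close to the equilibria of the fast dynamics. Normally hyperbolic manifolds of semiflows were treated in \cite{BLZ}. For fast-slow PDE there is the further difficulty that the high modes of the slow variable are themselves fast. Hummel and Kuehn \cite{HK} resolved it by splitting the slow variable, and their scheme has been carried over to fast reactions \cite{KS23} and thin domains \cite{KS26}.

\medskip
The analytical literature on fast reactions studies the convergence of individual solutions, see \cite{BH} for reversible reactions and \cite{IMN,BC} for rates in limits leading to cross diffusion. Recently Bouton \cite{Bou} obtained interior rates in all Sobolev norms for the triangular SKT system with smooth data.

\medskip
The two points of view were joined by Desvillettes, Kuehn, Sulzbach, Tang and Tran \cite{D}, who consider
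\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_t u&=(d+\delta)Au+\eps^{-1}g(u,v)+\phi(u,v),\qquad g(u,v)=-u+f(u,v),\\
\partial_t v&=dAv+\delta Au+\psi(u,v),
\end{aligned}\right.
\end{equation}
with $d>0$ and $0\le\delta=\delta(\eps)\to0$. Their Theorem 2.1 provides slow manifolds for \eqref{sys} in a Banach space. Their Theorem 2.2 gives convergence rates and slow manifolds for the reaction $\mathcal U\rightleftharpoons2\mathcal W$. We know of no other proofs of these results, and our aim is to simplify both.

\medskip
For the abstract theorem, \cite{D} estimates three coupled components anew for each property of the manifold. We remove the cross diffusion by a bounded change of variables and estimate the resulting Green function once. The same contraction then gives the manifold on $(-\infty,0]$, its attractivity on $\R$, and the comparison with the limit flow on $[0,\infty)$. The distance to the critical manifold is found by subtracting a constant from the fast equation.

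For the reversible reaction, \cite{D} uses $L^p$ estimates, a compactness argument, a computation of the initial layer, and five energy lemmas at the levels $L^2$, $H^1$ and $H^2$. We take the reaction rate as an unknown and work directly in $H^2$. The only singular term is then a damping, and Gronwall's lemma suffices. A cut-off that is Lipschitz in both $L^2$ and $H^2$ links this system to the abstract theorem.

\medskip
Most of the tools are known. The change of variables is Chang's decoupling \cite{Cha}, and the formula for the linear semigroup is in \cite{D}. Attraction by a fixed point on the whole line is taken from the theory of inertial manifolds \cite{Zel,KZ}, and the use of two weights for differentiability from \cite{VvG}. The equation for the reaction term is used in \cite{Bou} to study initial layers. Our cut-off is a cumulative variant of the mode-by-mode cut-off in \cite{Kos}.

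The printed statements of \cite{D} cannot be proved word for word. Remarks \ref{rem:abstract} and \ref{rem:concrete} list the differences from ours.

\medskip
\textbf{Organization of the paper.} Section \ref{sec:results} states the two theorems. Section \ref{sec:abstract} proves the abstract one, and Section \ref{sec:concrete} treats the reversible reaction. Section \ref{sec:examples}, which the proofs do not use, contains the counterexamples.

\section{Problem Setting and Main Results}\label{sec:results}

\subsection{The Abstract Problem}

\noindent\underline{\textit{Assumption on the operator}:}
\begin{enumerate}
\item[(A)] $A$ generates an analytic $C_0$-semigroup on a Banach space $(X,\|\cdot\|_0)$, with $\|\e^{tA}\|\le C_A\e^{\omega_At}$ for some $\omega_A\le0$ and $\|tA\e^{tA}\|\le K_A$ for $t>0$.
\end{enumerate}
The space $X_1=D(A)$ carries the norm $\|x\|_1=\|(\Lambda-A)x\|_0$ for a fixed $\Lambda>\omega_A$. Thus an operator commuting with $A$ has the same norm on $X$ and on $X_1$. Of the intermediate spaces $X_\alpha$ we use only the inequality $\|x\|_\alpha\le C\|x\|_0^{1-\alpha}\|x\|_1^\alpha$. We write $z=(u,v)\in Y=X_1\times X_1$ and $\|z\|=\|u\|_1+\|v\|_1$.

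\medskip
\noindent\underline{\textit{Assumption on the nonlinearities}:}
\begin{enumerate}
\item[(N)] $f,\phi,\psi\in C^1(Y;X_1)$ vanish at $0$ and have Lipschitz constants $L_f<1$, $L_\phi$, $L_\psi$. The Lipschitz bound for $f$ also holds with $\|\cdot\|_0$ in place of $\|\cdot\|_1$.
\end{enumerate}
By the contraction principle, the critical manifold $S_0=\{g=0\}$ is a Lipschitz graph $u=h^0(v)$ with $h^0(0)=0$. The \emph{limit solutions} are the curves $(h^0(v),v)$ with $\partial_tv=dAv+\psi(h^0(v),v)$. We set
\[
L=\eps^{-1}L_f+L_\phi,\qquad \nu=\eps^{-1}-(d+\delta)\omega_A .
\]

\noindent\underline{\textit{Assumptions on the splitting and the gap}:}
\begin{enumerate}
\item[(X)] For each $\eps$ there are projections $P$ and $Q=\Id-P$ commuting with $A$, and numbers $0<\gamma\le\mu$ with $\mu+\gamma\le c_0\nu$, such that $\e^{tA}$ extends to a group on $X_S=PX$ and
\[
\|\e^{tdA}Q\|\le M_A\e^{-(\mu+\gamma)t},\qquad \|\e^{-tdA}P\|\le M_A\e^{(\mu-\gamma)t},\qquad t\ge0 .
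\]
The constants $c_0<1$ and $M_A$ do not depend on $\eps$.
\item[(G)] With $k=\max\{\e K_A,\eps\|AP\|\}$, we have $\limsup_{\eps\to0}\theta<1$, where
\[
\theta=\frac{C_AL}{\nu-\mu}+M_A\,\frac{k\delta(1+d^{-1}C_A)L+2L_\psi}{\gamma}.
\]
\end{enumerate}
For small $\eps$ we have $\eps(\mu+\gamma)\le1$. Hence $\eps\|AP\|\le\eps\|A\e^{\eps dA}\|\,\|\e^{-\eps dA}P\|\le\e K_AM_A/d$, so that $X_S\subset X_1$ and $k$ is bounded.

\medskip
\noindent\underline{\textit{Assumption on the trajectories}:}
\begin{enumerate}
\item[(C)] There are $T>0$ and $c_\eps\to0$ such that every solution of \eqref{sys} starting at a point $(u_0,v_0)\in S_0$ stays within $c_\eps\|v_0\|_1$ of the limit solution with the same data, for $0\le t\le T$.
\end{enumerate}

\begin{definition}\label{def}
Graphs $S_\eps\subset Y$ over $X_S$ are called slow manifolds if, for small $\eps$, they are locally invariant and exponentially attracting, their bounded parts lie within $O(\eps)$ of $S_0$ in $X\times X_1$, they are Lipschitz and $C^1$, and their semiflows converge in $Y$ to the semiflow on $S_0$.
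\end{definition}

\begin{theorem}\label{thm:abstract}
Assume \textup{(A), (N), (X), (G)}. For small $\eps$ there is a map $\cH:X_S\to Y$ of the form $\cH(p)=(h_u(p),\,p+h_F(p))$, with $Ph_F=0$ and $\cH(0)=0$, such that the following hold for $S_\eps=\cH(X_S)$, with $C$ independent of $\eps$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S_\eps$ is invariant. For every solution $z=(u,v)$ there is a solution $\bar z$ on $S_\eps$ with
\[
\|z(t)-\bar z(t)\|+\|z(t)-\cH(Pv(t))\|\le C\e^{-\mu t}\|z(0)-\cH(Pv(0))\|,\qquad t\ge0 .
\]
\item For $(u,v)=\cH(p)$ and $0\le\alpha<1$,
\[
\|u-h^0(v)\|_\alpha\le C\eps^{1-\alpha}\|p\|_1,\qquad \|h_F(p)\|_1\le C\vartheta\|p\|_1,\qquad\text{where }\ \vartheta=\frac{\eps+\delta}{\eps\gamma}.
\]
\item $\cH$ is of class $C^1$, with Lipschitz constant at most $C$.
\item Assume also \textup{(C)}. Let $z$ be the solution starting at $\cH(p)$, and $z^0$ the limit solution with the same initial value of $v$. Then $\sup_{[0,T]}\|z-z^0\|\le o(1)\|p\|_1$ as $\eps\to0$, uniformly in $p$.
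\end{enumerate}
In particular, under \textup{(C)} the $S_\eps$ are slow manifolds.
\end{theorem}

\begin{remark}[Comparison with Theorem 2.1 of \cite{D}]\label{rem:abstract}
In the notation used there, $P=\mathrm{pr}_{X_S^\zeta}$, $2\gamma=N_S^\zeta-N_F^\zeta$ and $\mu=-\eta$.
\begin{enumerate}[label=(\alph*)]
\item The gap condition printed in \cite{D} is $\theta<1$ with $M_A$ replaced by $C_A$ and $k$ by $1$, and it ignores the norms of the projections. Examples \ref{ex:M} and \ref{ex:k} show that neither replacement is allowed in general. Both are allowed for self-adjoint $A$ with the spectral splitting of \cite[Section 6.1]{D}, where $M_A=k=1$. Both are irrelevant when $\vartheta\to0$, which is the only case in which the distance bound of \cite{D} tends to zero. A uniform margin in (G) is also needed in \cite{D}, whose constants contain $(1-\theta)^{-1}$.
\item In \cite{D}, $f$ is induced by a map $\R^2\to\R$. The last sentence of (N) is the abstract form of this hypothesis, and only (ii) uses it. For $X=L^p$ and $X_1$ embedded in the continuous functions it follows from the bound in $X_1$, because the norm of a multiplier dominates its supremum.
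\item The definition in \cite{D} does not restrict the distance to bounded sets, and it mentions smoothness beyond $C^1$. Neither is proved there, and both fail by Example \ref{ex:smooth}. It also leaves $\alpha$ unspecified. The bound stated in \cite[Proposition 3.3]{D} is $C(\vartheta+\eps^{1-\alpha})\|p\|_1$, and it follows from (ii).
\end{enumerate}
\end{remark}

\subsection{The Fast Reversible Reaction}

Let $I$ be a bounded interval, $X=L^2(I)$, and $A=\partial_x^2$ on $X_1=H^2_N=\{y\in H^2(I):y'|_{\partial I}=0\}$. We consider \eqref{sys} with
\begin{equation}\label{chem}
f=\kappa(v-u)^2,\qquad \phi=(a-bu-cv)u,\qquad \psi=(a-bu-cv)v,
\end{equation}
where $\kappa,a,b,c>0$. Let $W(s)=(\sqrt{1+4\kappa s}-1)/(2\kappa)$ be the inverse of $w\mapsto w+\kappa w^2$ on $\{1+2\kappa w>0\}$. The relevant branch of $S_0$ is $u=h(v):=v-W(v)$.

The data satisfy $\uin,\vin\in H^2_N$, $0\le\uin\le\vin$ and $\|\uin\|_{H^2}+\|\vin\|_{H^2}\le M$. We denote by $z^\eps=(u^\eps,v^\eps)$ the corresponding solution and by $z=(u,v)=(h(v),v)$ the limit solution with $v(0)=\vin$. For $\eps,\delta\le1$ we put
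\[
\ein=\|\uin-\kappa(\vin-\uin)^2\|_{H^2},\qquad \sigma=\eps+\ein+\delta .
\]
Finally, $C_*$ is the norm of the embedding $H^1(I)\subset L^\infty(I)$.

\begin{theorem}\label{thm:concrete}
For all $\kappa,M,T>0$ there are $C,\sigma_0>0$, independent of $\eps$, $\delta$ and the data, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\|z^\eps-z\|_{L^\infty(0,T;L^2)}+\|z^\eps-z\|_{L^2(0,T;H^1)}\le C\sigma$.
\item If $\sigma\le\sigma_0$, then for $0\le t\le T$
\[
\|v^\eps(t)-v(t)\|_{H^2}\le C\sigma,\qquad \|u^\eps(t)-u(t)\|_{H^2}\le C\Big(\sigma+\frac{\eps}{\sqrt{t+\eps}}\Big).
\]
If moreover $\vin\in H^3$, then, with $C$ depending also on $\|\vin\|_{H^3}$,
\begin{equation}\label{fullrate}
\|z^\eps-z\|_{L^\infty(0,T;H^2)}\le C\sigma .
\end{equation}
\item Let $24\kappa(C_*M+a/c)<1$ and $\delta=o(\sqrt\eps)$. Then the system has slow manifolds in an open set $\cO\subset Y$. This set is independent of $\eps$ and contains all the above data and their limit trajectories.
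\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with Theorem 2.2 of \cite{D}]\label{rem:concrete}
That theorem assumes $12\kappa C_*K_M<1$ for a constant $K_M\ge2|I|^{1/2}(C_*M+a/c)$. Since $C_*|I|^{1/2}\ge1$, this implies the condition on $\kappa$ in (iii). Its further hypotheses $\ein^2+\delta^2=O(\eps)$ and $\delta=o(\eps\zeta^{-1/2})$, where $\zeta>\eps$, imply $\sigma\to0$ and $\delta=o(\sqrt\eps)$. The sign and boundary conditions on the data are used there tacitly. However, \cite{D} asserts \eqref{fullrate} for all $H^2$ data, and this is false by Proposition \ref{prop:H3}. For such data, (ii) gives the asserted rate for $v^\eps$ on $[0,T]$ and for $u^\eps$ on every $[t_0,T]$ with $t_0>0$.
\end{remark}

\section{Existence of Slow Manifolds}\label{sec:abstract}

We prove Theorem \ref{thm:abstract}. Throughout, $\eps$ is small.

\subsection{Green Function and Lyapunov--Perron Operator}

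Put
\[
B=(d+\delta)A-\eps^{-1},\qquad \cN=(\eps^{-1}f+\phi,\ \psi),\qquad R=\Id-(\Id-\eps\delta A)^{-1}.
\]
Then $\|\e^{tB}\|\le C_A\e^{-\nu t}$, and the components of $\cN$ have Lipschitz constants $L$ and $L_\psi$. The operator $R$ is bounded and $R(B-dA)=\delta A$. So in the variables $(u,v-Ru)$ the linear part of \eqref{sys} is $\mathrm{diag}(B,dA)$. In the original variables its semigroup is
\[
\cT(t)(x,y)=\big(\e^{tB}x,\ \e^{tdA}y+K(t)x\big),\qquad
K(t)=R(\e^{tB}-\e^{tdA})=\delta A\e^{tdA}\int_0^t\e^{s(\delta A-1/\eps)}\,ds .
\]
Solutions are understood as mild solutions in $Y$. They exist for all $t\ge0$, and they satisfy \eqref{sys} classically in $X\times X$ because $\cN$ takes values in $Y$.

The last integral has norm at most $C_A\tau$, where $\tau=\min\{t,\eps\}$. Writing $A\e^{tdA}=A\e^{\tau dA}\e^{(t-\tau)dA}$ and using $\tau(\mu+\gamma)\le1$, we get the first two of the bounds
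\begin{equation}\label{K}
\|K(t)\|\le C\delta,\qquad \|QK(t)\|\le k\delta d^{-1}C_AM_A\e^{-(\mu+\gamma)t},\qquad \|PR\|\le\frac{k\delta}{1-k\delta}.
\end{equation}
The third follows from the Neumann series, since $\|\eps\delta AP\|\le k\delta$.

The projection $\Pi(x,y)=(0,P(y-Rx))$ commutes with $\cT$, and $\cT$ extends to a group on its range. The associated Green function is $\Gamma(t)=\cT(t)(\Id-\Pi)$ for $t\ge0$ and $\Gamma(t)=-\cT(t)\Pi$ for $t<0$, that is,
\begin{equation}\label{Green}
\Gamma(t)(x,y)=
\begin{cases}
\big(\e^{tB}x,\ PR\e^{tB}x+QK(t)x+\e^{tdA}Qy\big),&t\ge0,\\[2pt]
\big(0,\ \e^{tdA}P(Rx-y)\big),&t<0 .
\end{cases}
\end{equation}
The curve $\Gamma(\cdot)\xi$ solves the linear system for $t\ne0$ and jumps by $\xi$ at $t=0$. Hence $\Gamma*G=\int_J\Gamma(\cdot-s)G(s)\,ds$ is a continuous solution on $J$ of the linear system with source $G$.

For an interval $J$, let $C_\mu(J)$ be the Banach space of continuous $Z:J\to Y$ with
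\[
\|Z\|_\mu=\sup_{t\in J}\e^{\mu t}\|Z(t)\|<\infty .
\]
When $J=\R$ we allow a jump at $t=0$.

\begin{lemma}\label{lem:green}
We have $\|\Gamma(t)\|\le C\e^{-\mu t-\gamma|t|}$. For every piecewise continuous $z:J\to Y$, the map
\[
\cL_zZ=\Gamma*\big(\cN(z+Z)-\cN(z)\big)
\]
fixes $0$ and has Lipschitz constant at most $\theta/(1-k\delta)$ on $C_\mu(J)$.
\end{lemma}

\begin{proof}
By (X), \eqref{K} and \eqref{Green},
\begin{equation}\label{kernel}
(1-k\delta)\,\e^{\mu t}\|\Gamma(t)(x,y)\|\le
\begin{cases}
C_A\e^{-(\nu-\mu)t}\|x\|_1+M_A\e^{-\gamma t}\big(k\delta d^{-1}C_A\|x\|_1+\|y\|_1\big),&t\ge0,\\[2pt]
M_A\e^{-\gamma|t|}\big(k\delta\|x\|_1+\|y\|_1\big),&t<0 .
\end{cases}
\end{equation}
This gives the first claim, as $\nu-\mu\ge\gamma$. For $\|x\|_1=L$ and $\|y\|_1=L_\psi$, the integral of the right-hand side over $\R$ is exactly $\theta$.
\end{proof}

\begin{prop}\label{prop:exist}
For each $p\in X_S$, system \eqref{sys} has exactly one solution $z_p=(u,v)\in C_\mu((-\infty,0])$ with $Pv(0)=p$. Moreover $z_0=0$ and $\|z_p-z_{p'}\|_\mu\le C\|p-p'\|_1$.
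\end{prop}

\begin{proof}
Let $z$ be such a solution. Then $Z=z-\cL_0z\in C_\mu$ solves the linear system, so $(\Id-\Pi)Z(t)=\Gamma(t-s)Z(s)$ for $s<t$. Letting $s\to-\infty$ shows that $Z=\Pi Z$. Since $\Pi(\cL_0z)(0)=0$, we get $Z(t)=\cT(t)\Pi z(0)$, that is,
\begin{equation}\label{LP}
z(t)=\big(0,\ \e^{tdA}(p-PRu(0))\big)+(\cL_0z)(t),\qquad t\le0 .
\end{equation}
Conversely, a solution of \eqref{LP} solves \eqref{sys}, and applying $\Pi$ at $t=0$ gives $Pv(0)=p$. The right-hand side of \eqref{LP} is a contraction in $z$ with constant $\theta+O(\delta)$, and it is $M_A$-Lipschitz in $p$.
\end{proof}

We define $\cH(p)=z_p(0)$, which is uniformly Lipschitz. Thus $S_\eps$ consists of the points that have a past in $C_\mu((-\infty,0])$. This property is preserved along solutions, so $S_\eps$ is invariant.

\subsection{Distance to the Critical Manifold}

The equation for $u$ tolerates a much larger weight than $\mu$. Indeed $\nu-\mu\ge(1-c_0)/\eps$, so by (G) there are $\beta>0$ and $\theta_1<1$, independent of $\eps$, such that
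\begin{equation}\label{mu1}
\mu_1:=\mu+\beta/\eps<\nu,\qquad \frac{C_AL}{\nu-\mu_1}\le\theta_1 .
\end{equation}

\begin{prop}\label{prop:dist}
Theorem \ref{thm:abstract}\textup{(ii)} holds. Moreover, if $\vartheta\to0$ and $\bar v\in X_1$ is fixed with $\|Q\bar v\|_1\to0$, then $\cH(P\bar v)\to(h^0(\bar v),\bar v)$ in $Y$.
\end{prop}

\begin{proof}
Write $z_p=(u,v)$. The second component of \eqref{LP} and the bounds \eqref{K} give
\begin{equation}\label{vlin}
\e^{\mu t}\|v(t)-\e^{tdA}p\|_1\le C\Big(\delta+\frac{\delta L+L_\psi}{\gamma}\Big)\|z_p\|_\mu\le C\vartheta\|p\|_1,\qquad t\le0 .
\end{equation}
At $t=0$ this is the bound for $h_F$.

Now let $\bar v\in X_1$ and $\bar u=h^0(\bar v)=f(\bar u,\bar v)$. Since $\eps^{-1}\int_0^\infty\e^{sB}ds=\Id-(d+\delta)AB^{-1}$, the first component of \eqref{LP} reads
\[
u(t)-\bar u=\int_{-\infty}^t\e^{(t-s)B}\Big(\frac{f(z_p(s))-f(\bar u,\bar v)}{\eps}+\phi(z_p(s))\Big)ds-(d+\delta)AB^{-1}\bar u .
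\]
Take the supremum over $t\le0$ with weight $\e^{\mu_1t}$, and absorb the term $u-\bar u$ on the right by \eqref{mu1}. For $j=0,1$ this yields
\begin{equation}\label{const}
\|u(0)-\bar u\|_j\le C\Big(\sup_{s\le0}\e^{\mu_1s}\|v(s)-\bar v\|_j+\eps\|p\|_1+\|AB^{-1}\bar u\|_j\Big).
\end{equation}

Choose $j=0$ and $\bar v=v(0)$. By \eqref{sys}, $\|\partial_sv\|_0\le C\|z_p(s)\|\le C\e^{-\mu s}\|p\|_1$. So the supremum is at most $C\sup_{s\le0}|s|\e^{\beta s/\eps}\|p\|_1\le C\eps\|p\|_1$. Also $\|AB^{-1}\bar u\|_0\le C\eps\|\bar u\|_1\le C\eps\|p\|_1$. This proves (ii) for $\alpha=0$, and interpolation gives the other $\alpha$.

For the last claim choose $j=1$ and $p=P\bar v$. For $s\le0$ we have $\e^{sdA}p-\bar v=\e^{sdA}P(\bar v-\e^{|s|dA}\bar v)-Q\bar v$. By \eqref{vlin}, the supremum in \eqref{const} is therefore at most
\[
C\vartheta\|\bar v\|_1+\|Q\bar v\|_1+M_A\sup_{t\ge0}\e^{-\beta t/\eps}\|\bar v-\e^{tdA}\bar v\|_1,
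\]
which tends to zero. The operators $AB^{-1}$ are uniformly bounded on $X_1$ and are $O(\eps)$ on the dense subspace $D(A^2)$. Hence $\|AB^{-1}\bar u\|_1\to0$ as well.
\end{proof}

\subsection{Differentiability}

\begin{proof}[Proof of Theorem \ref{thm:abstract}\textup{(iii)}]
Fix $\eps$. For $\mu'<\mu$ close to $\mu$, estimate \eqref{kernel} shows that \eqref{LP} is also a contraction on $C_{\mu'}\subset C_\mu$. Hence $\Delta=z_{p+\pi}-z_p$ satisfies $\|\Delta\|_{\mu'}\le C\|\pi\|_1$. Moreover
\[
\omega(\pi):=\sup_{t\le0,\ 0\le s\le1}\e^{(\mu-\mu')t}\big\|D\cN(z_p(t)+s\Delta(t))-D\cN(z_p(t))\big\|\to0\qquad\text{as }\pi\to0 .
\]
For large $|t|$ this follows from the boundedness of $D\cN$, and on compact time intervals from its continuity.

Put $E\pi=(0,\e^{tdA}\pi)$ and, for $Z=(U,V)$, put $\mathcal D_pZ=-EPRU(0)+\Gamma*(D\cN(z_p)Z)$. The linear map $\mathcal D_p$ is a contraction on both spaces, and \eqref{LP} gives
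\[
\|\Delta-E\pi-\mathcal D_p\Delta\|_\mu\le C\omega(\pi)\|\Delta\|_{\mu'}=o(\|\pi\|_1).
\]
So $p\mapsto z_p\in C_\mu$ has the derivative $(\Id-\mathcal D_p)^{-1}E$. It is continuous by the resolvent identity, because $\mathcal D_{p+\pi}-\mathcal D_p$ has norm at most $C\omega(\pi)$ from $C_{\mu'}$ to $C_\mu$. Evaluating at $t=0$ finishes the proof.
\end{proof}

\subsection{Attraction of Trajectories}

\begin{proof}[Proof of Theorem \ref{thm:abstract}\textup{(i)}]
Let $p=Pv(0)$ and extend $z$ by $z_p$ to $t<0$. The extension solves \eqref{sys} apart from the jump $\xi=z(0)-\cH(p)$. By Lemma \ref{lem:green}, the equation
\[
Z=-\Gamma(\cdot)\xi+\cL_zZ
\]
has a solution in $C_\mu(\R)$ with $\|Z\|_\mu\le C\|\xi\|$. In $\bar z=z+Z$ the jumps cancel, so $\bar z$ solves \eqref{sys} on $\R$. Its past belongs to $C_\mu$, so it lies on $S_\eps$. Finally, $\bar z=\cH(P\bar v)$ and the Lipschitz bound give $\|z-\cH(Pv)\|\le C\|z-\bar z\|$.
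\end{proof}

\subsection{Convergence of the Slow Flow}

\begin{proof}[Proof of Theorem \ref{thm:abstract}\textup{(iv)}]
Let $z=(u,v)$ be the solution on $S_\eps$ through $\cH(p)$, defined on all of $\R$. Since (C) concerns data on $S_0$, we compare $z$ twice with a solution that starts there.

\emph{Step 1: $\|g(z(0))\|_1\le o(1)\|p\|_1$.} Fix $m>0$ and let $\tau=m\eps\le T$. Let $\hat z$ be the solution starting from $(h^0(v(-\tau)),v(-\tau))$ at time $-\tau$. Then $Z=z-\hat z$ satisfies
\[
Z(t)=\cT(t+\tau)(x,0)+\int_{-\tau}^t\cT(t-s)\big(\cN(z)-\cN(\hat z)\big)(s)\,ds,\qquad \|x\|_1\le C\e^{\mu\tau}\|p\|_1 .
\]
On $[-\tau,0]$ we estimate the first component by \eqref{mu1}, and the second by $\|K\|\le C\delta$ and $\mu_1\tau\le2m$:
\[
\|Z\|_{\mu_1}\le(C\e^{-\beta m}+C_m\delta)\|p\|_1+\big(\theta_1+C_m(\eps+\delta)\big)\|Z\|_{\mu_1}.
\]
The last term is absorbed for small $\eps$. By (C), $\hat z(0)$ is within $C_mc_\eps\|p\|_1$ of $S_0$, where the Lipschitz map $g$ vanishes. Hence
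\[
\|g(z(0))\|_1\le\big(C\e^{-\beta m}+C_m(\delta+c_\eps)\big)\|p\|_1 .
\]
Let first $\eps\to0$ and then $m\to\infty$.

\emph{Step 2.} In $C_\mu([0,\infty))$ consider the equation
\[
Z=\Gamma(\cdot)\big(f(z(0)+Z(0))-u(0),\,0\big)+\cL_zZ .
\]
At time $t$, the first term contributes $C_AL_f\e^{-(\nu-\mu)t}+O(\delta)$ to the Lipschitz constant. In the second, the first term of \eqref{kernel} is integrated only over $[0,t]$, so it contributes at most
\[
\theta-\frac{C_AL}{\nu-\mu}\,\e^{-(\nu-\mu)t}+O(\delta).
\]
Since $L/(\nu-\mu)\ge L_f/(\eps\nu)=L_f-O(\eps)$, the sum is at most $\theta+O(\eps+\delta)$. So there is a solution, and $\|Z\|_\mu\le C\|g(z(0))\|_1$.

Now $\hat z=z+Z$ solves \eqref{sys}, and the first component of the equation at $t=0$ says $\hat u(0)=f(\hat z(0))$. Thus $\hat z(0)\in S_0$ and (C) applies to $\hat z$. By Gronwall's lemma, limit solutions are Lipschitz in their data on $[0,T]$. Therefore
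\[
\sup_{[0,T]}\|z-z^0\|\le C\|g(z(0))\|_1+Cc_\eps\|p\|_1,
\]
and Step 1 concludes the proof.
\end{proof}

\section{Slow Manifolds for the Fast Chemical Reaction}\label{sec:concrete}

We prove Theorem \ref{thm:concrete}. By even reflection we regard $H^2_N$ and $H^2_N\cap H^3$ as the even $H^2$ and $H^3$ functions on a circle, so no boundary terms occur.

\subsection{The Equation for the Reaction Rate}

Put $w^\eps=v^\eps-u^\eps$, $\rho^\eps=a-bu^\eps-cv^\eps$ and $q=u^\eps-\kappa(w^\eps)^2$. The system becomes
\begin{equation}\label{uw}
\partial_tu^\eps=(d+\delta)u^\eps_{xx}+\rho^\eps u^\eps-q/\eps,\qquad
\partial_tw^\eps=dw^\eps_{xx}+\rho^\eps w^\eps+q/\eps .
\end{equation}
It is semilinear with diagonal diffusion. Its solutions are therefore unique, continuous in $H^2$ and smooth for $t>0$, and they continue as long as they stay bounded. For $q$ and $V=v^\eps-v$, the chain rule gives
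\begin{align}
\partial_tq-dq_{xx}+\frac{1+2\kappa w^\eps}{\eps}\,q&=\delta u^\eps_{xx}+F,\qquad F=2\kappa d(w^\eps_x)^2+\rho^\eps\big(u^\eps-2\kappa(w^\eps)^2\big),\label{q}\\
\partial_tV-dV_{xx}&=\delta u^\eps_{xx}+\psi(z^\eps)-\psi(z).\label{V}
\end{align}
These two unknowns determine the error. Indeed, with $w=v-u$, as long as $1+2\kappa w^\eps>0$ we have
\begin{equation}\label{W}
w^\eps=W(v+V-q),\qquad w=W(v).
\end{equation}

We use two consequences of the Leibniz rule and of $H^1\subset L^\infty$. First, on bounded subsets of $H^2$, composition with a smooth function $\Phi$ is Lipschitz in $L^2$ and in $H^2$, and
\begin{equation}\label{tame}
\|\Phi(y)\|_{H^3}+\|y_x^2\|_{H^2}\le C(1+\|y\|_{H^3}).
\end{equation}
Second, equip $H^2$ with the Hilbert norm $|y|=\|(\Lambda-\partial_x^2)y\|_{L^2}$, where $\Lambda\ge1$. Then, with $C$ independent of $\Lambda$,
\begin{equation}\label{comm}
\|(\Lambda-\partial_x^2)(\varphi y)-\varphi(\Lambda-\partial_x^2)y\|_{L^2}
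=\|2\varphi_xy_x+\varphi_{xx}y\|_{L^2}\le C\Lambda^{-1/2}\|\varphi\|_{H^2}\,|y| .
\end{equation}

\subsection{Uniform Bounds}

\begin{lemma}\label{lem:bounds}
For the data of Theorem \ref{thm:concrete}, $z^\eps$ is global and bounded in $L^\infty(0,T;L^\infty)\cap L^2(0,T;H^1)$, uniformly in $\eps$ and $\delta$. The limit solution satisfies $0\le w\le v\le C_*M+a/c$ and $\sup_{t\ge0}\|z(t)\|_{H^2}\le C$. The function $\ell(t)=1+\|v(t)\|_{H^3}^2$ satisfies $\int_0^T\ell\le C$ and $\ell(t)\le C/t$ on $(0,T]$, and it is bounded if $\vin\in H^3$.
\end{lemma}

\begin{proof}
For large $\bar w$, the reaction field of \eqref{uw} nowhere points out of the rectangle $[0,\kappa\bar w^2]\times[0,\bar w]$. With diagonal diffusion such a rectangle is invariant \cite{CCS}, which gives the $L^\infty$ bound. As in \cite{D}, test \eqref{uw} with $u^\eps$ and $\kappa(w^\eps)^2$ and add. The singular terms sum to $-\eps^{-1}\int q^2\le0$, so $u^\eps_x$ is bounded in $L^2(0,T;L^2)$. Testing the equation for $v^\eps$ with $v^\eps$ then bounds $v^\eps_x$.

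The pointwise bound on $v$ follows by comparison, since $\psi(0,0)=0$ and $\psi(h(v),v)\le(a-cv)v$ for $v\ge0$. Next write
\[
v(t)=\e^{t(dA-1)}\vin+\int_0^t\e^{(t-s)(dA-1)}\big(v+\psi(h(v),v)\big)(s)\,ds .
\]
The norm of $\e^{t(dA-1)}:H^j\to H^{j+1}$ is at most $C(1+t^{-1/2})\e^{-t}$. Using this for $j=0,1,2$ in turn, we find that the integral is bounded in $H^3$ for $t\ge0$. The first term has the stated properties by its Fourier expansion.
\end{proof}

\subsection{Convergence Rates}

\begin{prop}\label{prop:conv}
Let $z$ be as above, and let $z^\eps$ start at any point of $Y$. If $\tilde\sigma=\eps+\delta+\|z^\eps(0)-z(0)\|_{H^2}$ is small enough, then $z^\eps$ exists on $[0,T]$ and satisfies the estimates of Theorem \ref{thm:concrete}\textup{(i), (ii)} with $\tilde\sigma$ in place of $\sigma$.
\end{prop}

\begin{proof}
Since $w\ge0$, there is $\eta>0$ such that $\|z^\eps-z\|_{H^2}\le\eta$ implies $1+2\kappa w^\eps\ge3/4$. We work on the largest interval $[0,T_*]\subset[0,T]$ on which $\|z^\eps-z\|_{H^2}\le\eta$. There $z^\eps$ is bounded in $H^2$. By \eqref{comm} we can fix $\Lambda$ so large that, for the inner product of $|\cdot|$,
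\[
\langle(1+2\kappa w^\eps)q,q\rangle\ge\tfrac12|q|^2 .
\]
Put $D=|q_x|^2+|V_x|^2$. From \eqref{W} and \eqref{tame} we get
\begin{equation}\label{equiv}
\|z^\eps-z\|_{H^j}\le C(\|q\|_{H^j}+\|V\|_{H^j})\quad(j=0,2),\qquad |u^\eps_x|^2+|F|^2\le C(\ell+D).
\end{equation}
Also $|q(0)|+|V(0)|\le C\tilde\sigma$, because $u=\kappa w^2$.

Take the inner product of \eqref{q} with $q$, and of \eqref{V} with $V$. We use $\langle F,q\rangle\le\frac1{4\eps}|q|^2+\eps|F|^2$ and, for $y=q,V$, the bound $\delta\langle u^\eps_{xx},y\rangle\le\frac d2|y_x|^2+\frac{\delta^2}{2d}|u^\eps_x|^2$. This gives
\begin{align}
\frac{\mathrm d}{\mathrm dt}|q|^2+d|q_x|^2+\frac1{2\eps}|q|^2&\le C(\eps+\delta^2)(\ell+D),\label{Eq}\\
\frac{\mathrm d}{\mathrm dt}|V|^2+d|V_x|^2&\le C(|q|^2+|V|^2)+C\delta^2(\ell+D).\label{EV}
\end{align}
Add the two inequalities. For small $\tilde\sigma$ the terms with $D$ on the right are absorbed, and Gronwall's lemma yields
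\[
\sup_{[0,T_*]}\big(|q|^2+|V|^2\big)+\int_0^{T_*}\big(D+\eps^{-1}|q|^2\big)\le C(\eps+\tilde\sigma^2).
\]
By \eqref{equiv} we have $\|z^\eps-z\|_{H^2}\le\eta/2$ for small $\tilde\sigma$, and hence $T_*=T$.

In particular $\int_0^T(\eps D+|q|^2)\le C\tilde\sigma^2$ and $\int_0^T(\ell+D)\le C$. Inserting these bounds into \eqref{EV} and \eqref{Eq} separately, we obtain
\[
|V(t)|^2\le C\tilde\sigma^2,\qquad |q(t)|^2\le C\tilde\sigma^2+C\eps\int_0^t\e^{-(t-s)/(2\eps)}\ell(s)\,ds .
\]
If $\vin\in H^3$, the last integral is $O(\eps)$. In general it is bounded, and splitting it at $t/2$ also bounds it by $C\e^{-t/(4\eps)}+C\eps/t$. So it is at most $C\eps/(t+\eps)$. With \eqref{equiv} this proves (ii).

The bounds on $\int_0^T|q|^2$ and $|V|$ give the rate $\tilde\sigma$ in $L^2(0,T;H^2)$. Finally, the right-hand side of \eqref{q} is bounded in $L^2$. Testing \eqref{q} with $q$ in $L^2$ therefore gives $\|q(t)\|_{L^2}\le\|q(0)\|_{L^2}+C\eps$, and (i) follows.
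\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concrete}\textup{(i), (ii)}]
Here $V(0)=0$, $w^\eps(0)\ge0$ and $\|q(0)\|_{H^2(I)}=\ein$. So \eqref{W} at $t=0$ gives $\tilde\sigma\le C\sigma$. For $\sigma\le\sigma_0$ we apply Proposition \ref{prop:conv}. For $\sigma>\sigma_0$, (i) follows from Lemma \ref{lem:bounds}.
\end{proof}

\subsection{Cut-off and Slow Manifold}

The nonlinearities \eqref{chem} are not globally Lipschitz, so they must be cut off. Let $0=\lambda_0<\lambda_1<\cdots$, with $\lambda_j=(\pi j/|I|)^2$, be the eigenvalues of $-A$. We expand $y=\sum_jy_je_j$ in orthonormal eigenfunctions and put $E_j(y)^2=\sum_{i\le j}(1+\lambda_i)^2y_i^2$. Then $E_\infty$ is an equivalent norm on $H^2_N$.

\begin{lemma}\label{lem:cut}
For each $r>0$ there is a smooth map $\Theta:H^2_N\to\{E_\infty\le2r\}$ that is the identity on $\{E_\infty\le r\}$. It is $4$-Lipschitz for the $L^2$ norm, and for the norm $|\cdot|$ with any $\Lambda\ge1$.
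\end{lemma}

\begin{proof}
Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,r]$, $\chi=0$ on $[2r,\infty)$ and $|\chi'|\le3/(2r)$. Define
\[
\Theta(y)=\sum_j\chi(E_j(y))\,y_je_j .
\]
This map is smooth, because $y\mapsto(E_j(y)^2)_j$ is a bounded quadratic map into $\ell^\infty$. Only the indices with $E_j(y)\le2r$ contribute. They form an initial segment, so the sum of $(1+\lambda_j)^2y_j^2$ over them is at most $4r^2$. This gives the bound on the range.

Each norm in the statement has the form $\|\xi\|_\omega^2=\sum_j\omega_j^2\xi_j^2$ with $(1+\lambda_j)/\omega_j$ nondecreasing. Hence $\omega_jE_j(\xi)\le(1+\lambda_j)\|\xi\|_\omega$. Since $E_j$ is a seminorm, its derivative in the direction $\xi$ is bounded by $E_j(\xi)$. Therefore
\[
\|D\Theta(y)\xi\|_\omega\le\|\xi\|_\omega+\frac3{2r}\Big(\sum_{j:\,E_j(y)\le2r}\omega_j^2E_j(\xi)^2y_j^2\Big)^{1/2}\le4\|\xi\|_\omega .\qedhere
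\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concrete}\textup{(iii)}]
Let
\[
\cO=\{(u,v)\in Y:\ E_\infty(u)+E_\infty(v)<r,\ \ 12\kappa\|v-u\|_{L^\infty}<1\}.
\]
By Lemma \ref{lem:bounds} and the condition on $\kappa$, for large $r$ this set contains the data and the limit trajectories. Choose a smooth $n:\R\to\R$ with $|n'|\le1/5$ and $n(s)=\kappa s^2$ for $12\kappa|s|\le1$. Replace $f,\phi,\psi$ by
\[
n(\Theta(v-u)),\qquad\phi(\Theta(u),\Theta(v)),\qquad\psi(\Theta(u),\Theta(v)).
\]
These maps are smooth and globally Lipschitz on $Y$, and they agree with \eqref{chem} on $\cO$. The new $f$ has Lipschitz constant $4/5$ in $L^2$. By \eqref{comm}, its constant for $|\cdot|$ is at most $4/5+C\Lambda^{-1/2}$. So (N) holds with $L_f=9/10$ once $\Lambda$ is large.

Let $N=N(\eps)\to\infty$ satisfy $20\eps d\lambda_{N+1}\le1$ and $\delta/(\eps N)\to0$. Since $\delta=o(\sqrt\eps)$, the largest $N$ allowed by the first condition will do. Let $P$ project onto $e_0,\dots,e_N$. Then (A) and (X) hold with $C_A=M_A=1$, $\omega_A=0$, $\mu-\gamma=d\lambda_N$ and $\mu+\gamma=d\lambda_{N+1}$. As $\gamma$ is of order $N$, we have $\vartheta\to0$ and $\limsup\theta\le18/19$.

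Thus Theorem \ref{thm:abstract}(i)--(iii) applies to the modified system. For the original system we set $S_\eps=\cH(X_S)\cap\cO$. This is a locally invariant, Lipschitz and $C^1$ graph. Every solution approaches $\cH(X_S)$ at the rate $\e^{-\mu t}$ for as long as it stays in $\cO$.

Let $(u,v)\in S_\eps$. By Theorem \ref{thm:abstract}(ii), $q=-g(u,v)$ is $O(\eps)$ in $L^2$. It is bounded in $H^2$, so it tends to zero uniformly. Since $1+2\kappa(v-u)\ge5/6$, the function $h(v)$ is defined for small $\eps$, and $u-h(v)=W(v)-W(v-q)$. This is $O(\eps)$ in $L^2$ and bounded in $H^2$, hence $O(\eps^{1-\alpha})$ in $X_\alpha$.

It remains to compare the flows. The point $z(0)=(h(\vin),\vin)\in\cO$ is a zero of the modified $g$, so $\cH(P\vin)\to z(0)$ in $Y$ by Proposition \ref{prop:dist}. By Proposition \ref{prop:conv}, the solution starting at $\cH(P\vin)$ converges to $z$ in $C([0,T];Y)$. Since $z([0,T])$ is a compact subset of $\cO$, for small $\eps$ this solution stays in $\cO$, and hence on $S_\eps$, up to time $T$.
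\end{proof}

\section{Counterexamples to the Uncorrected Statements}\label{sec:examples}

\subsection{Regularity of the Initial Data}

\begin{prop}\label{prop:H3}
Let $\uin=h(\vin)$ and $\delta=\eps^2$. If \eqref{fullrate} holds as $\eps\to0$, then $\vin$ is of class $H^3$ near every point of $I$ at which $\vin'\ne0$.
\end{prop}

\begin{proof}
Here $\sigma\le2\eps$, so \eqref{fullrate} makes $(1+2\kappa w^\eps)q/\eps$ bounded in $L^\infty(0,T;H^2)$. By \eqref{q}, it converges in distributions to $2\kappa dw_x^2+(a-bu-cv)(u-2\kappa w^2)$. Hence $w_x^2\in L^\infty(0,T;H^2)$. Since $w_x^2$ is continuous in time with values in $L^2$, we get $w_x(0)^2\in H^2$. Near a point where $\vin'\ne0$ we have $w_x(0)\ne0$, and taking the square root gives $w_x(0)\in H^2$ there. So $\vin=w(0)+\kappa w(0)^2$ is $H^3$ near that point.
\end{proof}

Thus, for any $\kappa$ and $M$, estimate \eqref{fullrate} fails if $\vin$ is a small positive multiple of $1+(x-x_0)+(x-x_0)|x-x_0|$ near some $x_0\in I$. The choice $\ein=0$, $\delta=\eps^2$ satisfies the parameter conditions of \cite[Theorem 2.2]{D}.

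\subsection{The Abstract Setting}

In all three examples $d=1$.

\begin{example}[The projections must enter (G)]\label{ex:M}
Let $X_1=\R^2$ with the Euclidean norm, $\delta=0$, $f=\phi=0$, and
\[
A=\begin{pmatrix}-9&8\\0&-11\end{pmatrix},\qquad\psi(u,v)=(0,-v_1/4).
\]
Then $C_A=1$. Let $PX$ and $QX$ be the eigenlines for $-9$ and $-11$. On each of them the dichotomy holds with constant $1$ and $\gamma=1$. The printed gap condition reads $1/2<1$, and (C) is trivial. But the equation for $v$ has the eigenvalues $-10\pm\mathrm i$. Every nonzero orbit meets $QX$ in infinitely many points, so there is no invariant graph over $X_S$.
\end{example}

\begin{example}[The factor $k$ must enter (G)]\label{ex:k}
On $X=\ell^2(\mathbb N;\mathbb C)$ let $Ae_j=-j(1+32\mathrm i)e_j$, $f=\mathrm iv/8$, $\phi=\psi=0$ and $\delta=\eps/2$. Let $P$ keep the modes $j\le N=\lfloor1/(2\eps)\rfloor$. Then $C_A=M_A=1$, $\gamma=1/2$ and $\mu=N+1/2$. With $k$ replaced by $1$, $\theta$ tends to $1/2$. Also (C) holds with $c_\eps=O(\delta)$, since $S_0$ is invariant for $\delta=0$, and in mode $j$ the terms with $\delta$ perturb a flow decaying like $\e^{-jt}$ by a matrix of size $O(\delta j)$.

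With $\lambda=(N+1)(1+32\mathrm i)$, the mode $N+1$ has solutions proportional to $\e^{(s-\lambda)t}$, where
\[
s(1+\eps\delta\lambda+\eps s)=-\mathrm i\delta\lambda/8 .
\]
One root tends to $1-\mathrm i/32$. The corresponding solution has $Pv=0$ and exponent with real part $-\mu+1/2+o(1)$. So Theorem \ref{thm:abstract}(i) fails, and the solutions in $C_\mu((-\infty,0])$ do not form a graph over $X_S$.
\end{example}

\begin{example}[Global distance and higher smoothness]\label{ex:smooth}
Let $X=X_S=\R$, $A=-1$, $\delta=0$, $f=0$, $\psi=v$ and $\phi=\phi(v)$ as in (N). All assumptions hold with $\gamma=10$ and $\mu=11$, and $S_0=\{u=0\}$ is analytic. Since $v$ is constant in time, the only invariant graph is $u=\eps\phi(v)/(1+\eps)$. It is not $C^2$ unless $\phi$ is, and its semi-distance to $S_0$ is infinite if $\phi$ is unbounded.
\end{example}

\end{document}
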